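\documentclass{amsart}
\usepackage{amssymb}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Lbar}{{\overline{L}}}
\newcommand{\Mbar}{{\overline{M}}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\gal}[1]{\mathfrak{g}_{#1}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PIC}{\bf Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\diw}{div}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
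\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Descent on $\PIC^1(X)$ via the ramification modulus]{Descent in the Picard group of a cyclic cover via the ramification modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an everywhere locally solvable curve $X:y^p=ch(x)$ over a global field containing a primitive $p$-th root of unity $\zeta$, Creutz proved that an explicit Selmer set is nonempty exactly when $\PIC^1(X)$ is divisible by $1-\zeta$ in the Shafarevich--Tate group. We give a short proof, using the Picard group of $X$ with modulus the set of ramification points. On this group the kernel of the descent map in degree $0$ is a copy of the Jacobian, so the required torsors appear as fibers. The proof needs only local divisors of degree $1$ in place of local points.
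\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a cyclic cover of $\PP^1$ of prime degree $p$ over a global field $k$, and let $J$ be its Jacobian. A generator $\zeta$ of the covering group defines an isogeny $\phi=1-\zeta$ of $J$. The rank bound produced by a $\phi$-descent can be lowered whenever one exhibits nonzero elements of $\Sha(J/k)[\phi]$, and a natural candidate is the torsor $\calX=\PIC^1(X)$.

Such descents are carried out with the $(x-T)$ map, which goes back to Cassels \cite{Cassels}. Poonen--Schaefer \cite{PS} related it to the Kummer map of $\phi$ by means of an extended Weil pairing and the generalized Jacobian with modulus the fiber at infinity. Stoll--van Luijk \cite{SvL} refined it to the $(x-T,y)$ map. Creutz \cite{Creutz} attached to $\calX$ a computable \emph{algebraic Selmer set}, and proved that for everywhere locally solvable $X$ this set is nonempty if and only if $\calX\in\phi\Sha(J/k)$. His proof pulls the $\phi$-coverings of $\calX$ back to $X$, builds projective models for some of the resulting curves, and follows these models under twisting. It then passes from points to divisor classes using the comparison theorem of \cite{SvL}.

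For $p=2$, Creutz \cite{CreutzImproved} later weakened the local hypothesis by combining this argument with work of Bhargava--Gross--Wang \cite{BGW} on pencils of quadrics. Related descents on $\PIC^1$ of more general curves are interpreted through geometric class field theory in \cite{CreutzGenJac}, and through the Brauer--Manin obstruction in \cite{BruinCreutz}.

We show that the theorem has a much more direct proof if the modulus is placed at the ramification points. Let $P=\bigsqcup_r P^r$ be the geometric Picard group for this modulus, graded by degree. Because $\zeta$ fixes the ramification points, $\phi$ factors as
\[ J\stackrel{j}\To P^0\stackrel{q}\To J\,, \]
where $q$ forgets the modulus. The $(x-T,y)$ map is defined on $P$ without dividing out by $p$-th powers, and its kernel on $P^0$ is $j(J)\simeq J$ (Proposition \ref{kernel}). It follows that the algebraic Selmer set is nonempty exactly when the torsor $P^1$ lies in $j_*\Sha(J/k)$. To finish one applies $q_*$, which is injective on locally trivial classes (Lemma \ref{injective}).

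No covering of $X$ is constructed, and neither the Weil pairing nor the comparison with the Kummer map is used. We rely only on the textbook facts listed below. Several ideas are borrowed, however. Generalized Jacobians were brought into this subject in \cite{PS}, and the Hasse principle for the Brauer group already plays a corresponding role in \cite[Proposition 6.2]{Creutz}. The computations in Section \ref{map} are those of \cite{SvL,Creutz}. Our proof that $j$ is injective is the classical argument for invariant divisor classes in a cyclic extension, and comparing the image of $1-\zeta$ with the kernel of a norm is familiar from Prym varieties \cite{Prym}.

\subsection{Notation and standard facts}
We fix a prime $p$ and a field $k$ containing a primitive $p$-th root of unity $\zeta$, so that $\operatorname{char}k\ne p$. We write $\kbar$ for a separable closure and $\gal{k}=\Gal(\kbar/k)$. For a $k$-algebra $L$ we put $\Lbar=L\otimes_k\kbar$. For a curve $X$, the group $\Pic(X)$ consists of the $k$-rational divisors modulo principal ones, and $\Pic^r(X)$ is its part of degree $r$. The value $u(D)$ of a function on a divisor $D=\sum m_Q[Q]$ disjoint from $\diw(u)$ is $\prod N_{k(Q)/k}(u(Q))^{m_Q}$.

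If $A$ is a $\gal{k}$-set, then $A(k)$ is its set of fixed points. Suppose $k$ is global, and fix embeddings $\kbar\subset\overline{k_v}$. Each Galois module or set $A$ that we attach to $X$ maps naturally to its counterpart for $X_{k_v}$, and $A(k_v)$ and $\HH^1(k_v,A)$ refer to that counterpart. For a module $A$ we set
\[ \Sha(A/k)=\ker\Big(\HH^1(k,A)\to\prod_v\HH^1(k_v,A)\Big)\,. \]

We use the following facts.
\begin{enumerate}
\item \emph{Weak approximation.} One may prescribe the orders, or the values, of a function at finitely many closed points of a smooth curve. In particular, a divisor can be moved off any finite set by a linear equivalence over the ground field.
\item \emph{Weil reciprocity} \cite[Chapter III]{SerreAGCF}. If $u,w$ are functions with disjoint divisors on a smooth projective curve, then $u(\diw w)=w(\diw u)$.
\item \emph{Hilbert 90} \cite[Chapter X]{SerreLF}. For a Galois extension $F'/F$ the group $\HH^1(\Gal(F'/F),F'^\times)$ is trivial. Likewise $\HH^1(k,\Lbar^\times)=0$ for an \'etale $k$-algebra $L$.
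\item \emph{Multiplication by $p$} \cite[\S6]{AV}. On the $\kbar$-points of an abelian variety of dimension $g$, it is surjective with kernel of order $p^{2g}$.
\item \emph{The Hasse principle for the Brauer group} \cite[Theorem 8.1.17]{NSW}. For a global field $k$, the map $\Br(k)\to\prod_v\Br(k_v)$ is injective.
\end{enumerate}

\section{Cyclic covers of $\PP^1$}

\subsection{The curve}
The setting is that of \cite{PS,Creutz}. Let $X$ be the smooth projective model of $y^p=ch(x)$. Here $c\in k^\times$, and $h\in k[x]$ is monic of degree $n>0$ divisible by $p$, and splits over $\kbar$ with all multiplicities less than $p$. The map $\pi:X\to\PP^1$ given by $x$ is totally ramified over the roots of $h$ and unramified elsewhere. Let $\Omega\subset X(\kbar)$ be the set of ramification points and $d=\#\Omega$. Let $n_\omega$ be the multiplicity of the root $x(\omega)$, and put $\fm=\pi^*\infty$. Then
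\begin{equation}\label{divisors}
\diw(x-x(\omega))=p[\omega]-\fm\,,\qquad \diw(y)=\sum_{\omega\in\Omega}n_\omega[\omega]-\frac np\,\fm\,.
\end{equation}
The genus $g$ satisfies $2g=(d-2)(p-1)$ by Riemann--Hurwitz. We identify the Jacobian $J$ with the Galois module $\Pic^0(X_\kbar)$.

\subsection{The isogeny $\phi$}\label{isogeny}
We also write $\zeta$ for the automorphism $(x,y)\mapsto(x,\zeta y)$, and let $\phi=1-\zeta$ act on divisors and on $J$. The operator $1+\zeta+\dots+\zeta^{p-1}=\pi^*\pi_*$ kills $J$. So $J$ is a module over the ring of $p$-th cyclotomic integers, in which $\phi^{p-1}$ is a unit times $p$. Fact (4) now shows that $\phi:J\to J$ is surjective and that $\#J[\phi]=p^{d-2}$.

\subsection{The torsor $\calX$}
The class $[\calX]\in\HH^1(k,J)$ of $\calX=\PIC^1(X)$ is that of the cocycle $\sigma\mapsto\sigma b-b$, for any $b\in\Pic^1(X_\kbar)$. The choice of sign has no effect on divisibility.

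\section{The algebraic Selmer set}

\subsection{The $(x-T,y)$ map}\label{map}
Let $L$ be the \'etale $k$-algebra with $\Lbar=\Map(\Omega,\kbar)$, and let $M=L\times k$. For $\alpha\in\Lbar^\times$ and $a\in\kbar^\times$ put
\[ N(\alpha)=\prod_{\omega\in\Omega}\alpha(\omega)^{n_\omega}\,,\qquad
\partial(\alpha)=(\alpha^p,N(\alpha))\,,\qquad \iota(a)=(a,a^{n/p})\,. \]
A divisor is \emph{good} if it avoids $\Omega$ and $\fm$. For a good divisor $D$ on $X_\kbar$ define
\[ f(D)=\Big(\,\omega\mapsto(x-x(\omega))(D)\,,\ y(D)\,\Big)\in\Mbar^\times\,. \]
This is a Galois equivariant homomorphism. By the equation of $X$, the pair $f(D)=(\alpha,s)$ satisfies $c^{\deg D}N(\alpha)=s^p$. If $u$ is a function with good divisor, then \eqref{divisors} and Weil reciprocity give
\begin{equation}\label{weil}
f(\diw u)=\partial(u|_\Omega)\,/\,\iota(u(\fm))\,.
\end{equation}
Hence evaluation on good $k$-rational representatives defines a map
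\[ f:\Pic^1(X)\To\calH^1_k:=\{(\alpha,s)\in M^\times : cN(\alpha)=s^p\}\,/\,\iota(k^\times)\partial(L^\times)\,. \]

It is convenient to divide out the scalars first. Set
\[ U=\Lbar^\times/\kbar^\times\,,\qquad V=\Mbar^\times/\iota(\kbar^\times)\,, \]
and let $V^r\subset V$ consist of the classes of pairs with $c^rN(\alpha)=s^p$. As $\partial(a)=\iota(a^p)$ for scalars $a$, we obtain a homomorphism $\partial:U\to V^0$. Hilbert 90 gives $U(k)=L^\times/k^\times$ and $V(k)=M^\times/\iota(k^\times)$, so
\begin{equation}\label{H1}
\calH^1_k=V^1(k)/\partial(U(k))\,.
\end{equation}

\begin{Lemma}\label{partial}
The map $\partial:U\to V^0$ is surjective, and its kernel $U[\partial]$ has order $p^{d-2}$.
\end{Lemma}

\begin{proof}
Since the $n_\omega$ are prime to $p$, the map $N:\Map(\Omega,\mu_p)\to\mu_p$ is onto. If $N(\alpha)=s^p$ and $\beta^p=\alpha$, then $N(\beta)/s\in\mu_p$. So the root $\beta$ can be chosen with $N(\beta)=s$, which proves surjectivity. Since $\iota(\kbar^\times)=\partial(\kbar^\times)$, the group $U[\partial]$ is the image in $U$ of $\{\beta\in\Map(\Omega,\mu_p):N(\beta)=1\}$. The latter group has order $p^{d-1}$ and contains exactly $p$ scalars, because $p\mid n$.
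\end{proof}

\subsection{The Selmer set and the main theorem}

\begin{Definition}[\cite{Creutz}]
When $k$ is a global field, $\Sel^\phi_{alg}(\calX/k)$ is the set of elements of $\calH^1_k$ whose image in $\calH^1_{k_v}$ lies in $f(\Pic^1(X_{k_v}))$ for every place $v$.
\end{Definition}

\begin{Theorem}\label{main}
Let $k$ be a global field, and assume that $\Pic^1(X_{k_v})\neq\emptyset$ for every place $v$. Then
\[ \Sel^\phi_{alg}(\calX/k)\ne\emptyset\quad\Longleftrightarrow\quad[\calX]\in\phi\Sha(J/k)\,. \]
In particular, this equivalence holds if $X$ is everywhere locally solvable.
\end{Theorem}

The proof is given in Section \ref{proof}, after we have described the fibers of $f$ in Section \ref{modulus}.

\begin{Remark}
The everywhere locally solvable case is the main theorem of \cite{Creutz} (Theorem 4.5 in the published version, 4.6 in the preprint). For $p=2$ the statement above is \cite[Theorem 1.2]{CreutzImproved}. If the hypothesis fails at some place, then the Selmer set is empty by definition.
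\end{Remark}

\section{The Picard group with modulus $\Omega$}\label{modulus}

In this section $k$ need not be global, so the results also apply over each completion of a global field.

\begin{Definition}
Let $P$ be the group of good divisors on $X_\kbar$, modulo the good divisors of the form $\diw(u)$ with $u|_\Omega=1$. Let $P^r$ be the set of classes of degree $r$.
\end{Definition}

By weak approximation the natural map $q:P\to\Pic(X_\kbar)$ is onto, and every element of $\Lbar^\times$ equals $u|_\Omega$ for some $u$ with good divisor. A function is determined by its divisor up to a scalar, so $\diw(u)\mapsto u|_\Omega$ identifies $\ker(q)$ with $U$. We thus have an exact sequence of Galois modules
\begin{equation}\label{UPJ}
0\To U\To P^0\stackrel{q}\To J\To0\,.
\end{equation}
By \eqref{weil}, $f$ induces an equivariant homomorphism $f:P\to V$ whose restriction to $U$ is $\partial$. It sends $P^r$ into $V^r$.

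For a nonzero function $u$ put $u^\phi=u/(u\circ\zeta^{-1})$, so that $\diw(u^\phi)=\phi\diw(u)$. Since $\zeta$ fixes each $\omega\in\Omega$, we have
\begin{equation}\label{fixed}
u^\phi(\omega)=1\quad\text{whenever }\ord_\omega(u)=0\,.
\end{equation}
Thus $\phi$ sends good principal divisors to $0$ in $P$. Applying $\phi$ to good representatives therefore defines an equivariant homomorphism
\[ j:J\To P^0\qquad\text{with}\qquad q\circ j=\phi\,. \]

\begin{Proposition}\label{kernel}
The sequence $0\to J\stackrel{j}\to P^0\stackrel{f}\to V^0$ is exact, and $f(P^1)=V^1$.
\end{Proposition}

\begin{proof}
We first show that $j$ is injective. Let $D$ be good of degree $0$, and suppose that $\phi D=\diw(w)$ with $w|_\Omega=1$. The norm of $w$ to $\kbar(x)$ has trivial divisor and takes the value $1$ on $\Omega$, so it equals $1$. By Hilbert 90 for the cyclic extension $\kbar(X)/\kbar(x)$, we can write $w=u^\phi$. Then $D-\diw(u)$ is fixed by $\zeta$. Let $\omega\in\Omega$ and $m=\ord_\omega(u)$. Applying \eqref{fixed} to $y^m/u^{n_\omega}$, and using $y^\phi=\zeta$ and $w(\omega)=1$, we find $\zeta^m=1$. So the $\zeta$-invariant divisor $D-\diw(u)$ has multiplicity divisible by $p$ at each ramification point. It is therefore the pullback of a divisor of degree $0$ on $\PP^1_\kbar$, and $D$ is principal.

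For any good $D$ we have $f(\zeta D)=(1,\zeta^{\deg D})f(D)$, so $f\circ j$ is trivial. It follows that $j$ embeds $J[\phi]$ in $\ker(q)\cap\ker(f)=U[\partial]$. Both groups have order $p^{d-2}$, by Section \ref{isogeny} and Lemma \ref{partial}, so $U[\partial]=j(J[\phi])$. Now let $e\in P^0$ with $f(e)=1$, and choose $a\in J$ with $\phi a=q(e)$. Then $e-j(a)\in U[\partial]\subset j(J)$, and so $e\in j(J)$.

Finally, for any $e\in P^1$, Lemma \ref{partial} gives $f(e+U)=f(e)V^0=V^1$.
\end{proof}

The next lemma will let us state the local conditions in terms of $P$.

\begin{Lemma}\label{rational}
Suppose $\Pic^1(X)\ne\emptyset$.
\begin{enumerate}
\item The map $q:P^0(k)\to J(k)$ is surjective.
\item The class in $\calH^1_k$ of an element $\delta\in V^1(k)$ lies in $f(\Pic^1(X))$ if and only if $\delta\in f(P^1(k))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We recall the standard proof that every Galois invariant class in $\Pic(X_\kbar)$ contains a $k$-rational divisor. Let $E$ be a $k$-rational divisor of degree $1$, and represent the class by a divisor $D$ avoiding $E$. For each $\sigma\in\gal{k}$ there is a unique function $u_\sigma$ with $\diw(u_\sigma)=\sigma D-D$ and $u_\sigma(E)=1$. By uniqueness $\sigma\mapsto u_\sigma$ is a cocycle, so $u_\sigma=\sigma u/u$ for some $u$ by Hilbert 90. Then $D-\diw(u)$ is $k$-rational, and it can be moved to a good $k$-rational divisor.

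This proves (1). It also shows that $P^1(k)$ is the union of the cosets $D+U(k)$, as $D$ runs over the good $k$-rational divisors of degree $1$. So $f(P^1(k))$ is the union of the cosets $f(D)\partial(U(k))$, and (2) follows from \eqref{H1}.
\end{proof}

\section{Divisibility in $\Sha$}\label{proof}

We now assume that $k$ is global and that $\Pic^1(X_{k_v})\ne\emptyset$ for all $v$.

\begin{Lemma}\label{injective}
The map $q_*:\Sha(P^0/k)\to\Sha(J/k)$ is injective.
\end{Lemma}

\begin{proof}
By \eqref{UPJ}, an element of the kernel is the image of some $\eta\in\HH^1(k,U)$. Lemma \ref{rational}(1) over $k_v$ shows that $\HH^1(k_v,U)\to\HH^1(k_v,P^0)$ is injective, so $\eta$ is everywhere locally trivial. Since $\HH^1(k,\Lbar^\times)=0$, the sequence $1\to\kbar^\times\to\Lbar^\times\to U\to1$ embeds $\HH^1(k,U)$ in $\Br(k)$, compatibly with localization. The Hasse principle for $\Br(k)$ gives $\eta=0$.
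\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $e$ runs over $P^1$, the cocycles $\sigma\mapsto\sigma e-e$ run over all the representatives of a single class $[P^1]\in\HH^1(k,P^0)$. This class satisfies $q_*[P^1]=[\calX]$. It lies in $\Sha(P^0/k)$, since $X$ has a good $k_v$-rational divisor of degree $1$ for each $v$. We show that the following are equivalent.
\begin{enumerate}
\item[(a)] $\Sel^\phi_{alg}(\calX/k)\ne\emptyset$.
\item[(b)] There is $e\in P^1$ such that $f(e)$ is Galois invariant and lies in $f(P^1(k_v))$ for all $v$.
\item[(c)] $[P^1]=j_*\xi$ for some $\xi\in\Sha(J/k)$.
\item[(d)] $[\calX]=\phi\xi$ for some $\xi\in\Sha(J/k)$.
\end{enumerate}

By \eqref{H1} and Lemma \ref{rational}(2) over each $k_v$, condition (a) says that some $\delta\in V^1(k)$ lies in $f(P^1(k_v))$ for all $v$. This is (b), because $V^1=f(P^1)$.

Let $e\in P^1$. By Proposition \ref{kernel}, $f(e)$ is invariant if and only if there is a cocycle $(\xi_\sigma)$ with values in $J$ such that
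\[ \sigma e-e=j(\xi_\sigma)\qquad\text{for all }\sigma\in\gal{k}\,. \]
Suppose this holds. By the same proposition over $k_v$, the local fiber of $f$ over $f(e)$ in degree $1$ consists of the elements $e-j(a)$ with $a\in J(\overline{k_v})$. Such an element is fixed by $\gal{k_v}$ exactly when $\xi_\sigma=\sigma a-a$ for all $\sigma\in\gal{k_v}$. So $f(e)\in f(P^1(k_v))$ if and only if the class of $(\xi_\sigma)$ is trivial at $v$. Hence (b) is equivalent to (c).

Finally, let $\xi\in\Sha(J/k)$. Both $[P^1]$ and $j_*\xi$ lie in $\Sha(P^0/k)$, and $q_*$ sends them to $[\calX]$ and $\phi\xi$ respectively. By Lemma \ref{injective}, (c) is equivalent to (d).
\end{proof}

\end{document}
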